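\documentclass[11pt,letterpaper]{amsart}
\usepackage{amssymb,geometry,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\Leb}{\operatorname{Leb}}
\newcommand{\step}[1]{\smallskip\noindent\textbf{Step #1.}}

\title{Random matrix repulsion of non-intersecting polymers in the directed landscape}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the positions at a fixed time of the $k$ paths of the geodesic watermelon in the directed landscape have a joint density, which on compact sets lies between two positive multiples of the squared Vandermonde determinant. We also show that $j$ consecutive paths are within distance $\epsilon$ of each other with probability of order $\epsilon^{j^2-1}$. Finally, we consider $k$ disjoint paths with free endpoints, and prove the analogous statements with the first power of the Vandermonde determinant. Thus the GUE and GOE repulsion exponents of vicious walkers survive in the regime where disorder dominates.
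\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}\label{S1}

\subsection{The geodesic watermelon}

Non-crossing directed lines in a planar medium with impurities are a standard model for arrays of flux lines and crystal steps \cite{Kar,Tang,EK}. Without impurities they are Fisher's vicious walkers \cite{Fis}, which repel as random matrix eigenvalues do. Their joint density contains the factor $\Delta(x)^2$ in the middle of a long bundle and $\Delta(x)$ at a free end, where
$$\Delta(x)=\prod_{1\le a<b\le k}(x_b-x_a).$$
This repulsion is entropic. With impurities, the lines freeze at large scales into an optimal configuration, and entropy no longer plays a role. The optimal paths are known to remain disjoint in the scaling limit \cite{DZ}, but the strength of their repulsion has, to our knowledge, remained undetermined even for two paths. Here we determine it for any number of paths.

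\begin{definition}
Let $\cL(x,s;y,t)$ be the directed landscape of \cite{DOV}. The length of a continuous path $\gamma:[s,t]\to\R$ is
$$\|\gamma\|_\cL=\inf_{s=t_0<\dots<t_n=t}\ \sum_{i=1}^n\cL(\gamma(t_{i-1}),t_{i-1};\gamma(t_i),t_i).$$
Write $\R^k_\le=\{x\in\R^k:x_1\le\dots\le x_k\}$ and $0^k=(0,\dots,0)$. For $x,y\in\R^k_\le$ set
$$\cL(x,s;y,t)=\sup\sum_{i=1}^k\|\pi_i\|_\cL,$$
where $\pi_i$ runs from $(x_i,s)$ to $(y_i,t)$ and $\pi_1<\dots<\pi_k$ on $(s,t)$. By \cite[Theorem 1.7]{DZ}, the supremum defining $\cL(0^k,0;0^k,1)$ is almost surely attained by a unique $k$-tuple $\pi=(\pi_1,\dots,\pi_k)$. It is called the \emph{geodesic watermelon}.
\end{definition}

\subsection{GUE repulsion of the midpoints}

Our first result compares the law of $\pi(t)$ with that of the eigenvalues of a GUE matrix.

\begin{theorem}\label{T1}
Fix $k\ge1$ and $t\in(0,1)$. The vector $\pi(t)$ has a density $\rho$ on $\R^k_\le$. For each $R\ge1$ there are constants $c,C>0$, depending on $k,t,R$, such that
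$$c\,\Delta(x)^2\le\rho(x)\le C\,\Delta(x)^2\qquad\text{for almost every }x\in\R^k_\le\cap[-R,R]^k.$$
\end{theorem}

The second result gives the repulsion exponents, with no restriction on where the paths are.

\begin{theorem}\label{T2}
Fix $k\ge2$ and $t\in(0,1)$. There are constants $c,C>0$, depending on $k,t$, such that for $2\le j\le k$, $1\le i\le k-j+1$ and $\epsilon\in(0,1]$,
$$c\,\epsilon^{j^2-1}\le\PP\big(\pi_{i+j-1}(t)-\pi_i(t)\le\epsilon\big)\le C\,\epsilon^{j^2-1}.$$
\end{theorem}

In particular, two neighboring paths are within $\epsilon$ with probability of order $\epsilon^3$. Both theorems are proved in Section \ref{S4}.

\begin{remark}
The closest mathematical work is that of Dauvergne and Zhang \cite{DZ}, who constructed $\pi$ and showed that it is the limit of optimal disjoint paths in Brownian last passage percolation. The key difficulty there is to show that the paths do not merge in the limit; see also \cite{DP}. Theorem \ref{T2} is a sharp form of this disjointness at a fixed time. The total width of the watermelon is studied in \cite{BGHH,DS}. For $k=1$ there is an exact formula for the one-point law of the geodesic \cite{Liu}.
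\end{remark}

\begin{remark}\label{RemBLD}
Barraquand and Le Doussal \cite{BLD} studied the midpoints and endpoints of long non-crossing polymers at positive temperature. They expressed the quenched laws through semi-discrete polymers in Brownian environments, and made explicit calculations for two polymers. At distances so short that the disorder is invisible they recover the Vandermonde determinant of the pure system. At larger distances their partition function turns into a maximum over Gelfand--Tsetlin patterns. Our results concern this second regime, and Lemma \ref{Var} is the zero temperature counterpart of their picture.
\end{remark}

\begin{remark}
The exponent $(k^2-1)/2$ governs a different event, namely that $k$ disjoint \emph{geodesics} start and end in intervals of length $\epsilon$; see \cite{Ham} for the upper bound and \cite{DS} for the lower bound. That event is related to near-ties between the top Airy lines. In our lower bound the Airy lines stay well separated.
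\end{remark}

\subsection{GOE repulsion of free endpoints}

We now let the paths end anywhere at time $1$. Let $\widehat X$ be a maximizer of $x\mapsto\cL(0^k,0;x,1)$ over $\R^k_\le$. Any measurable choice will do.

\begin{theorem}\label{T3}
Theorems \ref{T1} and \ref{T2} hold for $\widehat X$ in place of $\pi(t)$, with $\Delta(x)^2$ replaced by $\Delta(x)$ and $j^2-1$ replaced by $(j-1)(j+2)/2$.
\end{theorem}

\begin{remark}
For $k=1$ the law of $\widehat X$ was computed in \cite{MQR,Sch}. Our method gives bounds up to constants rather than formulas. We do not claim that $\rho/\Delta^2$ has a limit when several coordinates collide, and we do not treat paths with distinct starting points.
\end{remark}

\subsection{Heuristic explanation for the exponents}

The vector $\pi(t)$ is the diagonal of a $k\times k$ array, increasing along rows and columns, that maximizes a sum of $k^2$ locally Brownian terms. If $j$ consecutive diagonal entries are within $\epsilon$, then so are all entries of a $j\times j$ block. A Brownian motion stays below height $\sqrt\epsilon$ for unit time with probability of order $\sqrt\epsilon$. If each entry of the block paid this price on each side, then a cluster at a given place would cost $\epsilon^{j^2}$. There are about $\epsilon^{-1}$ places, which gives $\epsilon^{j^2-1}$. For free endpoints the array is triangular, and $j^2$ becomes $j(j+1)/2$.

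The entries are far from independent, since they constrain each other and many of them see the same Brownian motion. What makes the count correct is that they can be removed one at a time, by a transformation of the environment that preserves Wiener measure.

\subsection{Outline}

Section \ref{S2} reduces the problem to a maximization over arrays. Section \ref{S3} analyzes this maximization in a Brownian environment. Section \ref{S4} transfers the bounds to the directed landscape and proves the three theorems. Appendix \ref{SA} contains the transformation just mentioned and the proofs of two estimates used in Section \ref{S3}.

\section{Variational formula}\label{S2}

The aim of this section is Lemma \ref{Var}, which describes $\pi(t)$ and $\widehat X$ in a common language. We use a parameter $\beta\in\{1,2\}$ and write
$$X=\pi(t)\ \text{ if }\beta=2,\qquad X=\widehat X\ \text{ if }\beta=1,\qquad N_j=j+\beta\,j(j-1)/2 .$$
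The letters $c,C$ denote positive constants that may change from line to line.

\subsection{Background on the Airy line ensemble}

Let $\cA_1>\cA_2>\cdots$ be the parabolic Airy line ensemble \cite{PS,CH}, and put $\cA^{s}_l(y)=s^{1/3}\cA_l(s^{-2/3}y)$ for $s>0$. All Brownian motions and bridges below have variance $2$ per unit time unless stated otherwise. For continuous functions $f=(f_1,f_2,\dots)$ and $x\in\R^k_\le$ define
\begin{equation}\label{Fdef}
F_f(x)=\max_z\Big[\sum_{a=1}^kf_1(z_{a,a})+\sum_{1\le b<a\le k}(f_{a-b+1}-f_{a-b})(z_{a,b})\Big].
\end{equation}
The maximum is over arrays $(z_{a,b})_{1\le b\le a\le k}$ that are nondecreasing in each index and satisfy $z_{a,a}=x_a$. We rely on the following known facts.

\begin{proposition}\label{Known}\leavevmode
\begin{enumerate}
\item \cite{PS,CH} The ensemble $\cA^s_l(y)+y^2/s$ is stationary and invariant under $y\mapsto-y$. Almost surely $\cA^s_1(y)\to-\infty$ as $|y|\to\infty$.
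\item \cite{CH} Given all values of $\cA^s$ outside $\{1,\dots,k\}\times(u,u')$, the top $k$ lines on $[u,u']$ are independent Brownian bridges conditioned to avoid each other and $\cA^s_{k+1}$.
\item \cite[Corollary 1.3]{Dau} The law of $(\cA^s_l(\cdot)-\cA^s_l(0))_{l\le k}$ on $[0,L]$ is at most $C(k,s,L)$ times the law of $k$ independent Brownian motions.
\item \cite[Theorems 1.4 and 1.6]{DZ} The functions $\cL(0^k,0;\cdot,t)$ and $\cL(\cdot,t;0^k,1)$ are independent, and the maximum of their sum over $\R^k_\le$ is almost surely $\cL(0^k,0;0^k,1)$.
\item \cite[Proposition 5.9]{DZ} The function $\cL(0^k,0;\cdot,s)$ has the law of $F_{\cA^s}$.
\end{enumerate}
\end{proposition}

In \cite{DZ}, item (5) is phrased as a last passage problem across the top $k$ lines. To obtain \eqref{Fdef}, let path $a$ start on line $a$, and let $z_{a,b}$ be the place where it moves from line $a-b+1$ to line $a-b$. By the flip symmetry of $\cL$ \cite[Lemma 10.2]{DOV} and the reflection invariance in (1), the function $\cL(\cdot,t;0^k,1)$ has the law of $F_{\cA^{1-t}}$.

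\subsection{Configurations}

\begin{definition}
Let $Q_j=\{1,\dots,j\}^2$, ordered coordinatewise. Its elements are \emph{cells}, and the \emph{content} of $p=(a,b)$ is $d(p)=b-a$. A set $S\subset Q_j$ is \emph{convex} if $p\le p'\le p''$ and $p,p''\in S$ imply $p'\in S$. It is an \emph{ideal} if $p\le p'\in S$ implies $p\in S$. A \emph{configuration on $S$ in $W\subset\R$} is a nondecreasing map $\tau:S\to W$. We call $\tau_p$ the \emph{position} of $p$.

When $\beta=1$, all sets of cells and all configurations are required to be invariant under $(a,b)\mapsto(b,a)$, and a \emph{site} is an orbit of this map. When $\beta=2$, a site is a single cell. In both cases the sites inherit a partial order, a configuration has one coordinate per site, and $Q_j$ has $N_j$ sites.
\end{definition}

\begin{definition}
Let $E_j=\R^{2j}$ if $\beta=2$, and $E_j=\{v\in\R^{2j}:v_{2j+1-l}=-v_l\text{ for all }l\}$ if $\beta=1$. We use the maximum norm, and write $\osc_Wv=\sup_{y,y'\in W}|v(y)-v(y')|$. An \emph{environment} is a continuous function $v$ from an interval to $E_j$. For $|d|<j$ and a configuration $\tau$ on $S$ we set
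$$G_d=v_{j+d}-v_{j+d+1},\qquad H_v(\tau)=\sum_{p\in S}G_{d(p)}(\tau_p).$$
A \emph{maximizer on $S$ in $W$} is a configuration on $S$ in $W$ that maximizes $H_v$. An environment is \emph{standard} if its $2j$ coordinates (for $\beta=2$), or its first $j$ coordinates (for $\beta=1$), are independent Brownian motions.
\end{definition}

Maximizers depend only on the increments of $v$. We use two symmetries.

First, a square block $\{i+1,\dots,i+n\}^2\subset Q_j$ is a copy of $Q_n$ that sees only the middle $2n$ coordinates of $v$. If $v$ is standard, these form a standard environment independent of the remaining coordinates.

Second, the map $(a,b)\mapsto(j+1-b,j+1-a)$ reverses the order and preserves contents. Combined with $y\mapsto-y$, it turns every statement about the right side of a point into one about its left side.

\subsection{Formula for the positions}

For $\beta=2$ let $A$ and $A'$ be independent copies of $\cA^t$ and $\cA^{1-t}$. For $\beta=1$ let $A=A'=\cA^1$. Define
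\begin{equation}\label{AiryEnv}
v=(A_k,\dots,A_1,-A'_1,\dots,-A'_k),\qquad \mathbf e=(1,\dots,1,-1,\dots,-1)\in E_k .
\end{equation}

\begin{lemma}\label{Var}
One can couple $X$ with the environment \eqref{AiryEnv} so that $X=(\tau_{1,1},\dots,\tau_{k,k})$ for some maximizer $\tau$ on $Q_k$ in $\R$.

Moreover, let $V=[u,u+L]$. The law of the increments of $(G_d)_{|d|<k}$ on $V$ is at most $C(k,t,L)$ times their law in the environment $w(y)+\theta y\,\mathbf e$, where $w$ is standard. Here $\theta=-u/(t(1-t))$ if $\beta=2$, and $\theta=-2u$ if $\beta=1$.
\end{lemma}

\begin{proof}
We have $G_0=A_1+A_1'$, and $G_{-l}=A_{l+1}-A_l$ and $G_l=A'_{l+1}-A'_l$ for $l\ge1$. Hence the maximum of $H_v$ over configurations with diagonal $x$ is $F_A(x)+F_{A'}(x)$. Since $G_d<0$ for $d\ne0$ and $G_0\to-\infty$, maximizers exist. For $\beta=1$ the first claim now follows from Proposition \ref{Known}(5). For $\beta=2$, splitting $\pi$ at time $t$ gives
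$$\cL(0^k,0;0^k,1)\le\cL(0^k,0;\pi(t),t)+\cL(\pi(t),t;0^k,1),$$
and the claim follows from Proposition \ref{Known}(4),(5).

By stationarity, $\cA^s(u+y)-\cA^s(u)$ has the law of $\cA^s(y)-\cA^s(0)-2uy/s$. The second claim therefore follows from Proposition \ref{Known}(3), because adding the same drift to all $2k$ coordinates does not change any $G_d$.
\end{proof}

\section{Analysis in a Brownian environment}\label{S3}

\subsection{Bounds for the maximizer}

In this section we prove two propositions. The first says that the whole array has a bounded density. Its exponential factor will control clusters far from the origin.

\begin{proposition}\label{Upper}
Let $S\subset Q_k$ be convex, with $m$ sites and at least one cell of content $0$. Let $V$ be a compact interval of length at most $L$, and let $v(y)=w(y)+\theta y\,\mathbf e$ with $w$ standard. Let $B\subset\R^m$ be a compact set of configurations on $S$ in $V$, all of whose positions are at distance more than $1$ from $\partial V$. Then
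$$\PP(\text{some maximizer on $S$ in $V$ belongs to }B)\le Ce^{-c|\theta|}\Leb(B),$$
where $c,C$ depend only on $k$ and $L$.
\end{proposition}

The second is a lower bound for the diagonal.

\begin{proposition}\label{Lower}
For each $j\ge1$ there are $c,K>0$ such that the following holds. Let $x_1<\dots<x_j$, and let $\delta>0$ satisfy $100\,\delta\le x_{l+1}-x_l$ for all $l<j$. Put $a=\max(x_j-x_1,\delta)$, let $r\ge a$, and let $v$ be a standard environment on $W=[x_1-r,x_j+r]$. Then, with probability at least
$$c\,\Delta(x)^\beta\,\delta^j\,r^{-N_j},$$
we have $\osc_Wv\le K\sqrt r$, and every maximizer on $Q_j$ in $W$ satisfies $|\tau_{l,l}-x_l|\le\delta$ for all $l$.
\end{proposition}

On this event all maximizers lie in $[x_1-\delta,x_j+\delta]$. The same conclusion therefore holds on any subinterval of $W$ that contains this set.

\subsection{Relevant estimates}

For an environment $w$ on $[0,T]$ with $w(0)=0$, let $M_S(w;T)\ge0$ be the maximum of $H_w$ over configurations on $S$ in $[0,T]$. It is the most that the cells of $S$ can gain by moving to the right of $0$. The next two lemmas are proved in Appendix \ref{SA}.

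\begin{lemma}\label{OneUp}
Let $S\subset Q_k$ be convex. List its sites as $s_1,\dots,s_m$ so that each $s_\ell$ is maximal among $s_\ell,\dots,s_m$, and put $S_\ell=s_1\cup\dots\cup s_\ell$. Let $0<h_1\le\dots\le h_m$ and $\lambda\ge0$. If $w$ is standard, then
$$\EE\Big[e^{\lambda|w(T)|/\sqrt T}\,\mathbf 1\{M_{S_\ell}(w;T)\le h_\ell\text{ for all }\ell\}\Big]\le C(k,\lambda)\prod_{\ell=1}^m\min\Big(1,\frac{h_\ell}{\sqrt T}\Big).$$
\end{lemma}

\begin{lemma}\label{OneLow}
For each $j$ there are $c,K>0$ such that, for standard $w$ and $0<h\le\sqrt T$,
$$\PP\big(M_{Q_j}(w;T)\le h,\ \osc_{[0,T]}w\le K\sqrt T\big)\ge c\,(h/\sqrt T)^{N_j}.$$
\end{lemma}

We also need a way to steer a configuration by adding a drift. For an ideal $\lambda\subset Q_j$ with row lengths $\lambda_1\ge\dots\ge\lambda_j$, let
$$O(\lambda)=\{j+1-i+\lambda_i:1\le i\le j\}\subset\{1,\dots,2j\}.$$
This set determines $\lambda$. Let $\mathbf e(\lambda)$ be the vector equal to $1$ on $O(\lambda)$ and to $-1$ elsewhere. If $\lambda$ is symmetric, then $l\mapsto2j+1-l$ exchanges $O(\lambda)$ with its complement, so $\mathbf e(\lambda)\in E_j$ for both values of $\beta$.

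The \emph{shape} of a configuration $\tau$ on $Q_j$ at $y$ is the ideal $\lambda_\tau(y)=\{p:\tau_p<y\}$. For piecewise linear $\varphi:W\to E_j$, a telescoping sum along each row gives
\begin{equation}\label{Occ}
H_\varphi(\tau)=\text{const}+\int_W\ \sum_{l\in O(\lambda_\tau(y))}\varphi_l'(y)\,dy .
\end{equation}
If $\varphi'$ is a positive multiple of $\mathbf e(\lambda)$ on an interval, we say that $\varphi$ has \emph{target} $\lambda$ there.

\begin{lemma}\label{Steer}
Let $|W|\le3a$, and let $\varphi:W\to E_j$ be continuous with at most six linear pieces. Suppose that on each piece $\varphi'$ is either $0$ or $\kappa a^{-1/2}\mathbf e(\lambda)$ for some ideal $\lambda$. Let $Z(\tau)$ be the set of $y$ at which $\varphi$ has a target different from $\lambda_\tau(y)$.
\begin{enumerate}
\item There is a number $H^*$ such that $H_\varphi(\tau)\le H^*-2\kappa a^{-1/2}\Leb(Z(\tau))$ for all $\tau$, and $H_\varphi(\tau)=H^*$ when $Z(\tau)$ is null.
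\item If $\cE$ is an event for the increments of a standard environment on which $\osc_Wv\le K\sqrt a$, then $\PP(\cE+\varphi)\ge c(j,\kappa,K)\,\PP(\cE)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The sum of the coordinates of $\mathbf e(\lambda)$ over $O(\lambda')$ is $j$ if $\lambda'=\lambda$, and at most $j-2$ otherwise. With \eqref{Occ} this gives (1). For (2) we use the Cameron--Martin formula. The energy of $\varphi$ is at most $C\kappa^2$. The integral $\int\varphi'\cdot dv$ is a sum over at most six increments, so on $\cE$ it is at most $C\kappa K$ in absolute value.
\end{proof}

\subsection{Proof of Proposition \ref{Upper}}

We confine each site to a small interval and attach to these intervals disjoint zones on both sides. In Step 1 we find what optimality requires in one zone. In Step 2 we multiply the resulting probabilities, and in Step 3 we sum over the size of the fluctuations.

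Put $r=(1+|\theta|)^{-2}$ and let $\delta\le r$. Assign to each site $s$ an interval $I_s$ of the form $[n\delta,(n+1)\delta)$, contained in $V$ and at distance at least $1$ from $\partial V$. Let $\cE$ be the event that some maximizer $\tau$ has $\tau_s\in I_s$ for all $s$. It suffices to prove that
\begin{equation}\label{Box}
\PP(\cE)\le Ce^{-c|\theta|}\delta^m,
\end{equation}
since we may then cover $B$ by such boxes and let $\delta\to0$. We may assume that $s\mapsto I_s$ is nondecreasing, as otherwise $\cE$ is empty.

Let $I^1<\dots<I^n$ be the distinct intervals among the $I_s$, and let $g_i\ge0$ be the distance between $I^i$ and $I^{i+1}$. Put $r_i=\min(g_i/2,r)$ for $1\le i<n$, and $r_0=r_n=r$. The \emph{zones} of $I^i$ are the interval of length $r_i$ adjacent to it on the right and the interval of length $r_{i-1}$ adjacent to it on the left. Intervals of length zero are ignored.

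The zones, the $I^i$ and the leftover intervals divide $V$ into at most $4m+1$ \emph{pieces}. If $U$ is one of the $I^i$, let $Y_U=\delta^{-1/2}\osc_Uw$. For any other piece, let $Y_U$ be the norm of the increment of $w$ over $U$, divided by $|U|^{1/2}$. Put $Y=\max_UY_U$.

\step{1} Fix $z\ge1$, and consider the right zone $U=[u,u+r_i]$ of $I^i$. For each site with $I_s\le I^i$, let $D_s\ge\delta$ be the distance from the left end of $I_s$ to $u$. List these sites as $s_1,s_2,\dots$ by increasing $D_s$, breaking ties so that larger sites come first. They form a convex set, and the list is as in Lemma \ref{OneUp}.

Suppose that $\cE$ holds and $Y\le z$. Move the sites $s_1,\dots,s_\ell$ to any configuration in $U$, and leave all other sites in place. The result is a configuration on $S$ in $V$, so it is no better than $\tau$. If $D_{s_\ell}\le r_i$, it follows that
\begin{equation}\label{Zone}
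M_{S_\ell}\big(v(u+\cdot)-v(u);r_i\big)\le\sum_{p\in S_\ell}|G_{d(p)}(\tau_p)-G_{d(p)}(u)|\le Cz\sqrt{D_{s_\ell}} .
\end{equation}
For the last bound we covered $[\tau_p,u]$ by pieces of length at most $D_{s_\ell}$, and used $|\theta|\sqrt{D_{s_\ell}}\le1$ for the drift.

Let $\cE_U(z)$ be the event that the left side of \eqref{Zone} is at most the right side for all $\ell$ with $D_{s_\ell}\le r_i$. It depends only on the increments over $U$. Since $|\theta|\le r_i^{-1/2}$, the Cameron--Martin density of the drift on $U$ is at most $\exp(C|v(u+r_i)-v(u)|/\sqrt{r_i})$. Lemma \ref{OneUp} therefore gives
\begin{equation}\label{ZoneP}
\EE\big[e^{Y_U}\mathbf 1_{\cE_U(z)}\big]\le Cz^m\prod_{s:\,I_s\le I^i}\min(1,D_s/r_i)^{1/2}.
\end{equation}
The mirror image of this statement holds for left zones.

\step{2} We multiply the factors that one site $s$ contributes to \eqref{ZoneP} over all right zones. Suppose $I_s=I^{i_0}$, and write $D^i$ for the value of $D_s$ at the right zone of $I^i$. Thus $D^{i_0}=\delta$ and $D^{i+1}=D^i+g_i+\delta$.

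Let $i_1$ be the first index $i\ge i_0$ with $r_i=r$. For $i_0\le i<i_1$ we have $g_i=2r_i$, so $D^{i+1}\le4\max(D^i,r_i)$ and
$$\min(1,D^i/r_i)=\frac{D^i}{\max(D^i,r_i)}\le\frac{4D^i}{D^{i+1}}.$$
The factor at $i_1$ is at most $D^{i_1}/r$, and later factors are at most $1$. The product telescopes and is at most $4^m\delta/r$. The same holds for the left zones. After taking square roots, we find that the product of the right sides of \eqref{ZoneP} over all zones is at most $Cz^C(\delta/r)^m$.

\step{3} The increments over different pieces are independent, and $\EE e^{Y_U}\le C$ for every piece. On $\cE\cap\{Y\le z\}$ all the events $\cE_U(z)$ occur. Hence
$$\EE\big[e^Y\mathbf 1_{\cE\cap\{Y\le z\}}\big]\le Cz^C(\delta/r)^m\qquad\text{for all }z\ge1.$$
Summing over dyadic ranges of $Y$ gives
\begin{equation}\label{Tail}
\PP(\cE,\ Y\ge z_0)\le Ce^{-z_0/4}(\delta/r)^m\qquad\text{for all }z_0\ge0.
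\end{equation}

Finally, compare $\tau$ with the configuration that puts every site at the right end of $V$ if $\theta>0$, and at the left end otherwise. Only $G_0$ has a drift, equal to $2\theta$, and a cell of content $0$ moves by at least $1$. The drift thus yields a gain of at least $2|\theta|$, while $w$ causes a loss of at most $CY$. So $Y\ge c|\theta|$ on $\cE$. Since $r^{-m}=(1+|\theta|)^{2m}$, the bound \eqref{Box} follows from \eqref{Tail}. \qed

\subsection{Proof of Proposition \ref{Lower}}

We use induction on $j$. In Steps 1 and 2 we treat $r=a$, and prove the bound for a smaller event on which the following \emph{margin condition} also holds:
\begin{equation}\label{Margin}
\text{every configuration with a position in $\partial W$ has }H_v\le\max H_v-3\sqrt a .
\end{equation}
In Step 3 we enlarge the window.

\step{1} Let $j=1$, so that $W=[x_1-\delta,x_1+\delta]$. Take $\varphi$ as in Lemma \ref{Steer}, with target $\emptyset$ to the left of $x_1$ and target $Q_1$ to the right. The event $\{\osc_Wv\le\sqrt\delta\}+\varphi$ has probability at least $c$, and for large $\kappa$ it implies \eqref{Margin}. The condition on maximizers is automatic. As $N_1=1$, this is the required bound.

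\step{2} Let $j\ge2$, and let $g=x_{n+1}-x_n\ge a/j$ be the largest gap. Put $x'=(x_1,\dots,x_n)$ and $x''=(x_{n+1},\dots,x_j)$, and define
\begin{align*}
Q'&=\{1,\dots,n\}^2, & P'&=[x_1-\delta,x_n+\delta], & W'&=[x_1-g/4,x_n+g/4],\\
Q''&=\{n+1,\dots,j\}^2, & P''&=[x_{n+1}-\delta,x_j+\delta], & W''&=[x_{n+1}-g/4,x_j+g/4].
\end{align*}
Let $\cE$ be the event that the following three conditions hold:
\begin{itemize}
\item every maximizer on $Q'$ in $W'$ has diagonal within $\delta$ of $x'$;
\item every maximizer on $Q''$ in $W''$ has diagonal within $\delta$ of $x''$;
\item $\osc_Wv\le K_0\sqrt a$, where $K_0$ is a large constant.
\end{itemize}
Apply the induction hypothesis with $r=a$ to $x'$ and to $x''$, and restrict the conclusions to the disjoint windows $W'$ and $W''$. The increments not involved in these two events are independent of them, and they have oscillation at most $\sqrt a$ with probability at least $c$. Therefore
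\begin{equation}\label{Merge}
\PP(\cE)\ge c\,\Delta(x')^\beta\Delta(x'')^\beta\,\delta^ja^{-N_n-N_{j-n}}\ge c\,\Delta(x)^\beta\,\delta^ja^{-N_j}.
\end{equation}
The second inequality uses $\Delta(x)\le\Delta(x')\Delta(x'')a^{n(j-n)}$ and $N_j=N_n+N_{j-n}+\beta n(j-n)$.

Let $\bar x=(x_n+x_{n+1})/2$. Take $\varphi$ as in Lemma \ref{Steer}, constant on $P'$ and on $P''$. Its targets, from left to right, are
\begin{gather*}
\emptyset\ \text{ to the left of }P',\qquad Q'\ \text{ between $P'$ and }\bar x,\\
Q_j\setminus Q''\ \text{ between $\bar x$ and }P'',\qquad Q_j\ \text{ to the right of }P''.
\end{gather*}
A configuration that places $Q'$ in $P'$, $Q''$ in $P''$ and all other cells at $\bar x$ has $Z(\tau)$ null.

Let $v\in\cE$, and suppose that $H_{v+\varphi}(\tau)\ge\max H_{v+\varphi}-3\sqrt a$. The function $H_v$ varies by at most $CK_0\sqrt a$. By Lemma \ref{Steer}(1) we can therefore fix $\kappa$, depending only on $j$, so that necessarily $\Leb(Z(\tau))<a/(8j)\le g/8$.

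Consider the four components of $W\setminus(W'\cup W''\cup\{\bar x\})$ and the four components of $(W'\setminus P')\cup(W''\setminus P'')$. Each has length at least $g/8$, so each contains a point where the shape of $\tau$ equals the target. This has three consequences:
\begin{itemize}
\item no position of $\tau$ lies in $\partial W$, which proves \eqref{Margin} for $v+\varphi$;
\item the cells of $Q'$ lie in $W'$, and all other cells lie to the right of $W'$;
\item the cells of $Q''$ lie in $W''$, and all other cells lie to the left of $W''$.
\end{itemize}

Now let $\tau$ be a maximizer for $v+\varphi$. Its restriction to $Q'$ can be replaced by any configuration in $W'$, so this restriction maximizes $H_v+H_\varphi$ on $Q'$ in $W'$. By \eqref{Occ}, $H_\varphi$ is largest when all of $Q'$ lies in $P'$. The maximizers of $H_v$ on $Q'$ in $W'$ do lie in $P'$. Hence the restriction also maximizes $H_v$, and its diagonal is within $\delta$ of $x'$. The same argument applies to $Q''$.

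Since $\osc_W(v+\varphi)\le C\sqrt a$, the event $\cE+\varphi$ has all the required properties. By Lemma \ref{Steer}(2) and \eqref{Merge}, its probability is at least $c\,\Delta(x)^\beta\delta^ja^{-N_j}$.

\step{3} Let $r>a$, and put $W_0=[x_1-a,x_j+a]$. On $W_0$ we require the event of Step 1 or Step 2. On each component of $W\setminus W_0$ we require the event of Lemma \ref{OneLow}, read outwards from $W_0$, with $T=r-a$ and $h=\min(\sqrt a,\sqrt T)$. The three events are independent. Their intersection has probability at least
$$c\,\Delta(x)^\beta\delta^ja^{-N_j}\cdot(a/r)^{N_j/2}\cdot(a/r)^{N_j/2},$$
and on it $\osc_Wv\le C\sqrt r$.

Given $\tau$, let $\bar\tau$ be obtained by moving each position to the nearest point of $W_0$. Then $H_v(\tau)\le H_v(\bar\tau)+2h$. If $\tau\ne\bar\tau$, then $\bar\tau$ has a position in $\partial W_0$, and \eqref{Margin} shows that $\tau$ is not a maximizer. So the maximizers in $W$ are those in $W_0$. This completes the induction. \qed

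\section{Proof of Theorems \ref{T1}, \ref{T2} and \ref{T3}}\label{S4}

We treat both values of $\beta$ together. Throughout, $v$ is the environment \eqref{AiryEnv} and $\tau$ is the maximizer from Lemma \ref{Var}.

\subsection{Upper bound for the density}

Let $D\subset\R^k_\le\cap[-R,R]^k$ be compact, and let $B$ be the set of configurations on $Q_k$ with diagonal in $D$. All their positions lie in $[-R,R]$. Given the diagonal $x$, the entries on one side of it range over a Gelfand--Tsetlin polytope, whose volume is $\Delta(x)/\prod_{l<k}l!$. There are $\beta$ such free triangles, so $\Leb(B)\le\int_D\Delta(x)^\beta dx$.

Lemma \ref{Var} and Proposition \ref{Upper}, with $S=Q_k$ and $V=[-R-2,R+2]$, give
$$\PP(X\in D)\le C\int_D\Delta(x)^\beta\,dx .$$
Thus $X$ has a density $\rho$, and $\rho\le C\Delta^\beta$ almost everywhere on $[-R,R]^k$.

\subsection{Lower bound for the density}

Fix $x_1<\dots<x_k$ in $[-R,R]$, and let $\delta\le1/2$ be as in Proposition \ref{Lower}. Put $W=[-R-2,R+2]$. Applying that proposition with $r=2R+2$, we obtain an event $\cE$ for the increments of a standard environment on $W$ such that
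$$\PP(\cE)\ge c\,\Delta(x)^\beta\delta^k .$$
On $\cE$ the oscillation is at most a constant $K=K(k,R)$, and all maximizers in $W$ have diagonal within $\delta$ of $x$. We shall make the Airy lines follow $\cE$ on top of a high plateau.

\step{1} Let $\cF$ be generated by $A$ and $A'$ outside $\{1,\dots,k\}\times(-R-3,R+3)$. Choose an $\cF$-measurable number $b$ that exceeds $|A_{k+1}|$ on $[-R-3,R+3]$, the numbers $|A_l(\pm(R+3))|$ for $l\le k$, and the same quantities for $A'$. Put
$$h_l=b+(k+1-l)(2K+2),\qquad\psi(y)=\min(1,R+2-|y|),\qquad\varphi=\kappa\,\psi\,\mathbf e,$$
where the $\cF$-measurable number $\kappa>0$ is chosen in Step 2. Adding $\varphi$ to $v$ raises each $A_l$ and $A'_l$ by $\kappa\psi$. The function $\varphi$ has target $\emptyset$ on $[-R-2,-R-1]$ and target $Q_k$ on $[R+1,R+2]$.

Let $\Omega$ be the event that the following hold, for both $A$ and $A'$:
\begin{enumerate}
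\item[(a)] for each $l\le k$, line $l$ takes a value in $[h_l,h_l+1]$ at $-R-2$;
\item[(b)] the increments of $v$ on $W$ belong to $\cE+\varphi$;
\item[(c)] for $R+2\le|y|\le R+3$, the top $k$ lines are strictly ordered, lie above line $k+1$, and lie below $h_1+K+2$.
\end{enumerate}
Under (a) and (b), line $l$ minus $\kappa\psi$ stays in $[h_l-K,h_l+K+1]$ on $W$. These ranges are disjoint and lie above $b$, so $\Omega$ implies that the lines do not intersect. By Proposition \ref{Known}(2), $\PP(\Omega\mid\cF)$ is at least the probability of $\Omega$ for independent Brownian bridges on $[-R-3,R+3]$.

For such bridges, consider the values at $-R-2$ together with the increments on $W$. Their density with respect to Lebesgue measure times Wiener measure is a product of heat kernels, and it is bounded below on the set given by (a) and (b). Given these data, the probability of (c) is a positive, lower semicontinuous function of the values at $\pm(R+2)$, and these values range over a compact set. Together with Lemma \ref{Steer}(2), this gives
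\begin{equation}\label{Gibbs}
\PP(\Omega\mid\cF)\ge c(\cF)\,\Delta(x)^\beta\delta^k,
\end{equation}
where $c(\cF)>0$ does not depend on $x$ or $\delta$.

\step{2} We choose $\kappa$ so that on $\Omega$ every maximizer in $\R$ has diagonal within $\delta$ of $x$.

Let $M_+$ be the supremum of $\sum_p[G_{d(p)}(\sigma_p)-G_{d(p)}(R+3)]$ over configurations $\sigma$ on $Q_k$ in $[R+3,\infty)$, and define $M_-$ in the same way on the left. These variables are $\cF$-measurable, and they are finite because $H_v$ is bounded above.

For a configuration $\sigma$ in $\R$, let $\bar\sigma$ be obtained by moving each position to the nearest point of $W$. By (c),
$$H_v(\sigma)\le H_v(\bar\sigma)+M_++M_-+C(h_1+K+2).$$
If $\sigma\neq\bar\sigma$, then $\bar\sigma$ has a position in $\partial W$, so $Z(\bar\sigma)$ contains a unit interval. By Lemma \ref{Steer}(1), $H_v(\bar\sigma)$ is then at least $2\kappa-CK$ below the maximum of $H_v$ in $W$. Choose $\kappa$ so that
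$$2\kappa-CK>M_++M_-+C(h_1+K+2).$$
Then every maximizer in $\R$ lies in $W$.

The maximizers of $H_{v-\varphi}$ in $W$ lie in $[-R-1,R+1]$, where $H_\varphi$ is also maximal. They are therefore exactly the maximizers of $H_v$ in $W$. By (b), their diagonals are within $\delta$ of $x$.

\step{3} We may take $c(\cF)$ to be measurable, by replacing it with the infimum over rational $x,\delta$ of $\PP(\Omega\mid\cF)/(\Delta(x)^\beta\delta^k)$. Taking expectations in \eqref{Gibbs} gives
$$\PP(|X_l-x_l|\le\delta\text{ for all }l)\ge c\,\Delta(x)^\beta\delta^k$$
for rational $x,\delta$. Since $X$ has a density, this extends to all admissible $x,\delta$ by continuity. Lebesgue's differentiation theorem now gives $\rho\ge c\Delta^\beta$ almost everywhere on $\R^k_\le\cap[-R,R]^k$. This proves Theorem \ref{T1} and its analogue in Theorem \ref{T3}.

\subsection{The repulsion exponents}

Note that $N_j-1$ equals $j^2-1$ for $\beta=2$ and $(j-1)(j+2)/2$ for $\beta=1$. We must show that $\PP(X_{i+j-1}-X_i\le\epsilon)$ is of order $\epsilon^{N_j-1}$.

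For the lower bound, we integrate $\rho\ge c\Delta^\beta$ over the following bounded region. The coordinate $x_i$ lies in $[0,1]$, the $j-1$ gaps between $x_i,\dots,x_{i+j-1}$ lie in $[\epsilon/(2k),\epsilon/k]$, and all other gaps lie in $[1,2]$. The integral is at least
$$c\,\epsilon^{j-1}\cdot\epsilon^{\beta j(j-1)/2}=c\,\epsilon^{N_j-1}.$$

For the upper bound, fix $u\in\mathbb Z$, and suppose that $X_i\in[u,u+1)$ and $X_{i+j-1}-X_i\le\epsilon$. Then all cells of the block $\{i,\dots,i+j-1\}^2$ lie in $[u,u+2]$, within $\epsilon$ of each other.

The configuration $\tau$ has at most $k^2$ positions. So one of the intervals $(u+2+3n,u+5+3n)$ with $0\le n\le k^2$ contains none of them, and the same is true on the left of $u$. Hence there is an interval $V\supset[u,u+2]$, with integer endpoints and length at most $6k^2+6$, such that every position in $V$ is at distance at least $2$ from $\partial V$.

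Let $S$ be the set of cells whose position lies in $V$. It is convex and contains the block. The restriction of $\tau$ to $S$ is a maximizer on $S$ in $V$, because it can be replaced by any other configuration in $V$. This restriction belongs to the compact set $B$ of configurations on $S$ in $V$ that stay at distance at least $2$ from $\partial V$ and place the $N_j$ sites of the block within $\epsilon$ of each other. Clearly $\Leb(B)\le C\epsilon^{N_j-1}$.

For given $u$ there are at most $C$ choices of $(V,S)$. Lemma \ref{Var} and Proposition \ref{Upper} thus give
$$\PP\big(X_i\in[u,u+1),\ X_{i+j-1}-X_i\le\epsilon\big)\le Ce^{-c|u|}\epsilon^{N_j-1}.$$
Summing over $u$ completes the proofs of Theorems \ref{T2} and \ref{T3}. \qed

\appendix

\section{Removing one site}\label{SA}

In this appendix we prove Lemmas \ref{OneUp} and \ref{OneLow}. The tool is a time-reversed Pitman transform with an added boundary variable. That it preserves Wiener measure is a zero-drift form of the Brownian Burke theorem \cite{HW,OY}. Iterating Pitman transforms is an idea from \cite{BBO}, and Lemma \ref{Toggle} is a local version of the invariance of last passage values under them \cite{BBO,DOV}. We give proofs in the form that we need.

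\subsection{Definition and basic properties}

Fix a content $d$ and write $G=G_d$. Let $\mathbf n\in E_j$ have coordinate $1$ at $j+d$, coordinate $-1$ at $j+d+1$, and zeros elsewhere. If $\beta=1$ and $d\ne0$, add to it the corresponding vector for $-d$. In every case $\mathbf n$ is orthogonal to the kernel of the linear form $G_d$ on $E_j$, and this form takes the value $2$ on $\mathbf n$.

Given an environment $w$ on $[0,T]$ with $w(0)=0$ and a number $\zeta\ge0$, define
$$J(y)=\max\Big(\max_{[y,T]}G,\ G(T)+\zeta\Big),\qquad\xi=J(0),\qquad\Lambda=\xi-J,\qquad\tilde w=w+\Lambda\,\mathbf n .$$
Write $\Theta_d(w,\zeta)=(\tilde w,\xi)$. The transformation replaces $G$ by $\tilde G=G+2\Lambda$ and subtracts $\Lambda$ from $G_{d\pm1}$. If $\beta=1$ and $d\ne0$, it performs the same operation at $-d$ as well.

The function $q=J-G=\xi-\tilde G+\Lambda$ is nonnegative, and $\Lambda$ increases only when $q=0$. By Skorokhod's lemma, $\Lambda(y)=(\max_{[0,y]}\tilde G-\xi)_+$. Also $q(T)=\zeta$, that is, $\Lambda(T)=\zeta-\xi+\tilde G(T)$. Consequently
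\begin{equation}\label{Inverse}
\|w\|_\infty\le C\|\tilde w\|_\infty,\qquad\zeta\le\xi+C\|\tilde w\|_\infty,\qquad|w(T)|\le C\big(|\tilde w(T)|+\xi+\zeta\big).
\end{equation}

\begin{lemma}\label{Burke}
The map $\Theta_d$ preserves the product of the law of a standard environment on $[0,T]$ with Lebesgue measure on $[0,\infty)$.
\end{lemma}

\begin{proof}
The component of $w$ orthogonal to $\mathbf n$ is independent of $G$ and is not changed. So we need only consider $G$, which is a Brownian motion of some variance.

Read backwards from $T$, the process $q$ is a reflected Brownian motion started at $\zeta$, and its reflection term is $\Lambda(T)-\Lambda(y)$. Reflected Brownian motion is reversible with respect to Lebesgue measure. Hence $q$, read forwards, is a reflected Brownian motion whose starting point $\xi$ has Lebesgue distribution.

The reflection term is a fixed multiple of the occupation density at $0$, which does not depend on the direction of time. So the forward reflection term is $\Lambda$. The identity $q=\xi-\tilde G+\Lambda$ then shows that, given $\xi$, the process $-\tilde G$ is a Brownian motion with the same variance as $G$.
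\end{proof}

\begin{lemma}\label{Toggle}
Let $S$ be convex, let $s$ be a maximal site of $S$ containing a cell of content $d$, and let $(\tilde w,\xi)=\Theta_d(w|_{[0,T]},\zeta)$.
\begin{enumerate}
\item If $w$ is defined on $[0,T']$ with $T'>T$, and $\zeta=\max_{[T,T']}G-G(T)$, then
$$M_S(w;T')\ge\xi+M_{S\setminus s}(\tilde w;T).$$
\item If $S$ is an ideal, then $M_S(w;T)\le2\xi+M_{S\setminus s}(\tilde w;T)$ for every $\zeta\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first show that for $0\le\alpha\le\gamma\le T$,
\begin{equation}\label{MaxId}
\max_{[\alpha,\gamma]}G=\max_{[\alpha,\gamma]}\tilde G-\Lambda(\alpha)-\Lambda(\gamma).
\end{equation}
The right side equals $\max_{[\alpha,\gamma]}(G-2J)+J(\alpha)+J(\gamma)$. If $\max_{[\alpha,\gamma]}G\le J(\gamma)$, then $J$ is constant on $[\alpha,\gamma]$ and \eqref{MaxId} is clear. Otherwise $J(\alpha)=\max_{[\alpha,\gamma]}G$. In that case $G-2J\le-J\le-J(\gamma)$ on $[\alpha,\gamma]$, with equality at the last point of the interval where $G\ge J(\gamma)$. This proves \eqref{MaxId}.

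Suppose first that $s$ is a single cell $p_0$. By convexity and maximality, the cells of $S$ of content $d$ are $p_i=p_0-(i,i)$ for $0\le i\le n$, for some $n$. The cells of $S$ of content $d\pm1$ are all among $p_i-(1,0)$ and $p_i-(0,1)$ with $0\le i\le n$. Both of these belong to $S$ when $i<n$. When $i=n$, assign position $0$ to either of them that is not in $S$.

Fix the positions $\sigma_p\in[0,T]$ of all cells of content different from $d$. Let $\alpha_i$ be the larger and $\gamma_{i+1}$ the smaller of the positions of $p_i-(1,0)$ and $p_i-(0,1)$. For $1\le i\le n$, the cell $p_i$ may be placed anywhere in $[\alpha_i,\gamma_i]$, whether we work on $S$ or on $S\setminus s$. The cell $p_0$ may be placed anywhere from $\alpha_0$ to the end of the interval. These choices do not constrain one another.

The best contribution of $p_0$ equals $J(\alpha_0)=\xi-\Lambda(\alpha_0)$ in case (1), and is at most this in case (2). By \eqref{MaxId} and $\Lambda(0)=0$,
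$$J(\alpha_0)+\sum_{i=1}^n\max_{[\alpha_i,\gamma_i]}G=\xi+\Lambda(\gamma_{n+1})+\Big[\sum_{i=1}^n\max_{[\alpha_i,\gamma_i]}\tilde G-\sum_{p\in S:\,|d(p)-d|=1}\Lambda(\sigma_p)\Big].$$
Adding the $w$-contributions of the fixed cells to the bracket gives exactly the best value of $H_{\tilde w}$ on $S\setminus s$ with these cells fixed. Since $\Lambda\ge0$, we obtain (1). If $S$ is an ideal, then $p_n$ lies in the first row or the first column. Hence $\gamma_{n+1}=0$, and we obtain (2), even with $\xi$ in place of $2\xi$.

If $s$ consists of two cells, then the contents $d$ and $-d$ differ by at least $2$. The computation then applies to the two diagonals separately, with symmetric choices on them, and $\xi$ is replaced by $2\xi$.
\end{proof}

\subsection{Proof of Lemma \ref{OneUp}}

By scaling we take $T=1$. We may discard the constraints with $h_\ell>1$, which form a final segment of the list. We use induction on $m$, for all $\lambda$ at once. The case $m=0$ is trivial.

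Let $d$ be the content of a cell of $s_1$, and put
$$\zeta=\max_{[1/2,1]}G_d-G_d(1/2),\qquad\eta=w(1)-w(1/2),\qquad(\tilde w,\xi)=\Theta_d(w|_{[0,1/2]},\zeta).$$
Each $S_\ell$ is convex, and $s_1$ is maximal in it. By Lemma \ref{Toggle}(1), the event in question implies that $\xi\le h_1$ and that $M_{S_\ell\setminus s_1}(\tilde w;1/2)\le h_\ell$ for $2\le\ell\le m$. By \eqref{Inverse}, it also implies that $|w(1)|\le C(|\tilde w(1/2)|+1+\zeta)+|\eta|$.

The pair $(\zeta,\eta)$ is independent of $w|_{[0,1/2]}$. The explicit joint density of the maximum and the endpoint of a Brownian motion shows that, for every $\lambda'$,
$$\EE\big[e^{\lambda'(\zeta+|\eta|)};\ \zeta\in dz\big]\le C(k,\lambda')\,dz .$$
We may therefore integrate $\zeta$ against Lebesgue measure, at the cost of a constant. Lemma \ref{Burke} then bounds the expectation in the statement by
$$C\,h_1\,\EE\Big[e^{C\lambda|w(1/2)|}\,\mathbf 1\{M_{S_\ell\setminus s_1}(w;1/2)\le h_\ell\text{ for }2\le\ell\le m\}\Big].$$
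The induction hypothesis, applied to $S\setminus s_1$ with $T=1/2$, finishes the proof. \qed

\subsection{Proof of Lemma \ref{OneLow}}

Take $T=1$ and write $N=N_j$. Remove the sites of $Q_j$ one at a time, always choosing a maximal one, so that the remaining set is always an ideal. Let $d_\ell$ be a content of the $\ell$-th site removed. Starting from $w^0=w$ and $\zeta_1,\dots,\zeta_N\ge0$, define
$$(w^\ell,\xi_\ell)=\Theta_{d_\ell}(w^{\ell-1},\zeta_\ell),\qquad1\le\ell\le N.$$
By Lemma \ref{Burke}, the map $(w,\zeta_1,\dots,\zeta_N)\mapsto(w^N,\xi_1,\dots,\xi_N)$ preserves the product of the standard law with Lebesgue measure on $[0,\infty)^N$. Hence the set of $(w,\zeta_1,\dots,\zeta_N)$ on which
$$\|w^N\|_\infty\le1\qquad\text{and}\qquad\xi_\ell\le h/(2N)\ \text{ for all }\ell$$
has measure $c\,h^N$.

On this set, Lemma \ref{Toggle}(2) gives $M_{Q_j}(w;1)\le2\sum_\ell\xi_\ell\le h$. Moreover, \eqref{Inverse} gives $\osc_{[0,1]}w\le K$ and $\zeta_\ell\le K$ for all $\ell$, where $K$ depends only on $j$. Therefore
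$$c\,h^N\le K^N\,\PP\big(M_{Q_j}(w;1)\le h,\ \osc_{[0,1]}w\le K\big),$$
which is the claim. \qed

\end{document}
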